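\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cA}{{\mathcal A}}

\begin{document}

\title[Screens and the triangle inequality]
{Short curves, screens and the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{decorated Teichm\"uller space, fatgraphs, stable curves}

\begin{abstract}
Penner and McShane showed that the families of curves which can be pinched
within a cell of decorated Teichm\"uller space are the boundaries of screens
on its fatgraph. We give a short proof. The length of a closed geodesic is
bounded above and below in terms of a single ratio of lambda lengths, and each
bound comes from applying the triangle inequality in the upper half-plane.
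Vertices of all valences are treated at once.
\end{abstract}

\maketitle

\section{Introduction}

Let $F=F_g^s$ be an oriented surface of genus $g$ with $s\geq1$ punctures and
negative Euler characteristic. A point of its decorated Teichm\"uller space
$\widetilde{\mathcal T}(F)$ is a marked complete hyperbolic structure of finite
area together with a horocycle about each puncture. This space is decomposed
into cells $C(G)$, indexed by the fatgraph spines $G$ of $F$ whose vertices
have valence at least three \cite{P87}.

Let $K$ be a family of disjoint essential simple closed curves, none parallel
to another or to a puncture. A sequence in $\widetilde{\mathcal T}(F)$
{\it pinches} $K$ if the hyperbolic length of each curve of $K$ tends to zero,
while that of each other simple closed geodesic stays bounded away from zero.
The cell $C(G)$ {\it admits $K$ as short curves} if it contains such a
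sequence. In the language of \cite[Theorem 5.1]{PM}, the cell is then
asymptotic to a stable curve whose pinch curves are $K$.

\begin{question}
Which families does a given cell admit as short curves?
\end{question}

Penner and McShane answered this as follows. Write $E$ for the set of edges of
$G$, and $G_A$ for the subgraph formed by a subset $A\subseteq E$. Call $A$
{\it recurrent} if no vertex of $G_A$ is univalent. The {\it boundary cycles}
of a recurrent set $A$ are the homotopy classes of the boundary components of
a regular neighborhood of $G_A$ in $F$. A {\it screen} on $G$ is a collection
$\cA$ of subsets of $E$ such that:
\begin{itemize}
\item[i)] $E\in\cA$;
\item[ii)] all members of $\cA$ are recurrent;
\item[iii)] two members $A,B$ are nested whenever $G_A$ meets $G_B$;
\item[iv)] no member is the union of the members properly contained in it.
\end{itemize}
Each member $A\neq E$ is properly contained in a smallest member $A'$. The
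{\it relative boundary} $\partial_\cA A$ consists of the boundary cycles of $A$
that are not boundary cycles of $A'$, and the {\it boundary} $\partial\cA$ is
the union of the relative boundaries.

\begin{theorem}[{Penner--McShane \cite[Theorem 1.2]{PM}}]\label{main}
Let $G$ be any fatgraph indexing a cell, trivalent or not. Then $C(G)$ admits
$K$ as short curves if and only if $K$ is the boundary of a screen on $G$.
\end{theorem}

In \cite{PM}, the hypothesis of iii) is written $A\cap B\neq\emptyset$. On a
trivalent graph this makes no difference, because recurrent sets with a common
vertex have a common edge. In higher valence the intersection has to be read as
one of subgraphs, as above, or else the theorem fails.

\begin{example}
Let $G$ be the spine of $F_2^1$ with one vertex and four loops, whose
half-edges have cyclic order $a,p,a,p,b,q,b,q$. If only common edges counted in
iii), then $\{E,\{a\},\{b\}\}$ would be a screen, with boundary the pair of
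disjoint curves $K=\{a,b\}$. But $C(G)$ does not admit $K$. Indeed, suppose
that the boundary of a screen in our sense contains $a$ and $b$. Then some
member contains $a$ but not $p$, and some member contains $b$ but not $q$.
These are nested, so up to symmetry the larger is $\{a,b\}$ or $\{a,b,p\}$. It
has a boundary cycle of two or five edges respectively, whereas the cycle about
the puncture has eight. By Theorem~\ref{main}, a third curve is always pinched
along with $a$ and $b$.
\end{example}

We deduce Theorem~\ref{main} from an estimate valid at every point of the cell.
Let $\gamma$ be a primitive closed geodesic, represented in $G$ by a closed
path of $n$ edges without backtracking. Let $m$ be the least lambda length of
these edges. Let $L$ and $R$ be the sums of the lambda lengths of the
half-edges that branch off the path to the left and to the right, and put
$$\rho(\gamma)=\frac{\min(L,R)}{m}.$$

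\begin{theorem}\label{estimate}
At each point of $C(G)$, the hyperbolic length $\ell(\gamma)$ satisfies:
\begin{itemize}
\item[a)] if $\ell(\gamma)\leq 1/4$, then $\rho(\gamma)\leq\ell(\gamma)$;
\item[b)] if $\rho(\gamma)\leq 1/4$, then
$\ell(\gamma)\leq 6n\sqrt{\rho(\gamma)}$.
\end{itemize}
\end{theorem}

Thus a curve is short exactly when everything on one side of it is small
compared with its own edges, that is, when it bounds the subgraph of large
edges.

The proof in \cite{PM} shows that boundary curves are short by bringing them to
a normal form with Whitehead moves, checking that three asymptotic conditions
survive each move, and evaluating the trace of a product of matrices. Other
curves are excluded by the Collar Lemma and a cross-ratio argument, and general
fatgraphs are then reduced to trivalent ones. The theorem is also treated in
the monograph \cite{P12}. LaFountain and Penner \cite{LP} build on it, and they
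identify the length estimate as its hard step. Degenerations of cells are
studied in other coordinates by Looijenga \cite{Lo} and Gadgil \cite{Ga}.

What is new here is Theorem~\ref{estimate}, whose two short computations
replace all the steps just listed. The surrounding plan is that of Penner and
McShane: to sort edges by rate of growth, to control ratios of lambda lengths
by triangle inequalities, and to realize a screen by powers of a parameter and
inscribed Euclidean polygons. The depth functions of \S2 are essentially the
filtered screens of \cite{LP}. The two lemmas of \S3 go back to \cite{P87} and
are proved here for completeness. The only result we quote is the description
of the coordinates and of the cell, Theorem~\ref{coords}.

\section{Fatgraphs and boundary cycles}

A {\it fatgraph} is a finite graph with a cyclic order on the half-edges at
each vertex. For the spine $G$, these orders come from the orientation of $F$.
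By a {\it curve} we mean a non-trivial unoriented free homotopy class in $F$
that is not a proper power. A curve is represented by a closed edge-path in $G$
without backtracking, unique up to starting point and direction. Choose a
direction. On each passage through a vertex the path uses two half-edges, and
every other half-edge at that vertex lies to its left or to its right. These
are the {\it left} and {\it right half-edges} of the curve. They are counted
once for each passage.

Let $A$ be recurrent. A boundary cycle of $A$ is traced by always leaving a
vertex along the half-edge of $A$ that comes next, in the cyclic order, after
the half-edge of arrival. By recurrence this path never backtracks. Hence:
\begin{itemize}
\item[$(*)$] a curve is a boundary cycle of $A$ if and only if it traverses
only edges of $A$ and, on at least one side, has no half-edge belonging to $A$.
\end{itemize}
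The puncture-parallel curves are the boundary cycles of $E$.

\begin{lemma}\label{boundary}
The boundary of a screen consists of those boundary cycles of its members that
are not puncture-parallel.
\end{lemma}

\begin{proof}
By $(*)$, a boundary cycle of both $A$ and $E$ is also one of $A'$, so it is
not in $\partial_\cA A$. If $\gamma$ is a boundary cycle of some member but not
of $E$, then $\gamma\in\partial_\cA A$ for a maximal such member $A$.
\end{proof}

Call $d:E\to{\mathbb Z}_{\geq0}$ a {\it depth function} if, at each vertex, its
largest value is taken on at least two half-edges. Equivalently, all the sets
$$E^j=\{e\in E: d(e)\geq j\}$$
are recurrent. Let $\partial d$ be the family of boundary cycles of the sets
$E^j$ that are not puncture-parallel.

\begin{lemma}\label{depth}
The boundaries of screens on $G$ are exactly the families $\partial d$, where
$d$ is a depth function.
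\end{lemma}

\begin{proof}
Given $d$, the non-empty sets $E^j$ form a screen, and its boundary is
$\partial d$ by Lemma~\ref{boundary}.

Given a screen $\cA$, define the depth of a member to be the number of members
properly containing it. The members containing an edge $e$ form a chain, with
depths $0,1,\ldots,d(e)$, say. For the function $d$ so defined, $E^j$ is the
union of the members of depth $j$. No two of these are nested, so their
subgraphs are disjoint by iii). Therefore $E^j$ is recurrent, and its boundary
cycles are those of the members of depth $j$. Lemma~\ref{boundary} gives
$\partial d=\partial\cA$.
\end{proof}

\section{Coordinates}

Suppose that horocycles are given at distinct ideal points $p,q$ of the
hyperbolic plane. Their {\it lambda length} $\lambda(p,q)$ is the exponential
of half the signed distance between them along the geodesic $pq$, the distance
being positive for disjoint horocycles. In the upper half-plane, write $D_p$
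for the Euclidean diameter of the horocycle at $p\in{\mathbb R}$. Then
\begin{equation}\label{horo}
\lambda(p,q)=\frac{|p-q|}{\sqrt{D_pD_q}},\qquad
\lambda(\infty,p)=\frac1{\sqrt{D_p}},
\end{equation}
where the horocycle at $\infty$ is taken at height $1$. The second formula is
immediate, and the first follows from it by the isometry
$z\mapsto -D_q/(z-q)$. By the first formula, the lambda lengths of an ideal
quadrilateral obey Ptolemy's relation, as do the sides and diagonals of a
Euclidean quadrilateral inscribed in a circle.

Dual to $G$ is a family $\Delta$ of ideal arcs, one crossing each edge, which
cuts $F$ into ideal polygons, one about each vertex. The lambda length
$\lambda(e)$ of an edge, or of either of its halves, is that of the dual arc.
Add diagonals to $\Delta$ to obtain an ideal triangulation $\Delta'$. Suppose
that, in the universal cover, an arc $e$ of $\Delta'$ separates triangles with
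sides $a,b,e$ and $c,d,e$. Naming arcs by their lambda lengths, its
{\it simplicial coordinate} is
\begin{equation}\label{simp}
X(e)=\frac2e\left(\frac{a^2+b^2-e^2}{2ab}+\frac{c^2+d^2-e^2}{2cd}\right).
\end{equation}

\begin{theorem}[Penner \cite{P87}]\label{coords}
The lambda lengths of the arcs of $\Delta'$ define a homeomorphism from
$\widetilde{\mathcal T}(F)$ onto ${\mathbb R}_{>0}^{\Delta'}$. The open cell of
$G$ is the set where $X>0$ on $\Delta$ and $X=0$ on $\Delta'-\Delta$.
\end{theorem}

We take $C(G)$ to be the closed cell, on which $X\geq0$ on $\Delta$ and $X=0$
on $\Delta'-\Delta$. The paths we construct lie in the open cell, so
Theorem~\ref{main} holds for it too. Moving all horocycles through the same
distance multiplies all lambda lengths by one constant. This {\it rescaling}
preserves the cell and changes neither $\ell$ nor $\rho$.

If $a,b,e$ and $c,d,e$ are the sides of Euclidean triangles, with angles
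$\alpha$ and $\beta$ opposite $e$, then the bracket in \eqref{simp} is
$\cos\alpha+\cos\beta$. Hence
\begin{equation}\label{angles}
X(e)\ \text{has the sign of}\ \pi-\alpha-\beta.
\end{equation}

Straighten $\Delta$ to geodesics and lift it to the hyperbolic plane. We call
the resulting ideal polygons {\it tiles}. Each vertex of a tile carries a
horocycle.

\begin{lemma}\label{triangle}
At a point of $C(G)$, any three vertices $u,v,w$ of a tile satisfy
$\lambda(u,w)\leq\lambda(u,v)+\lambda(v,w)$.
\end{lemma}

\begin{proof}
Suppose that a triangle of $\Delta'$ has sides with $e\geq c+d$, and choose one
with $e$ as large as possible. The second term of the bracket in \eqref{simp}
is at most $-1$, so the first is at least $1$. This says that $|a-b|\geq e$.
Then $a\geq b+e$ or $b\geq a+e$, contradicting the choice of $e$.

Thus the lambda lengths of each triangle are the sides of a Euclidean triangle.
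Lay out in the Euclidean plane the triangles that make up one tile. By
\eqref{angles}, adjacent ones have the same circumcircle, so together they form
an inscribed polygon. Ptolemy's relation determines all diagonals of a polygon
from the sides and diagonals of one triangulation. Therefore the lambda length
between any two vertices of the tile is the Euclidean distance between the
corresponding vertices of this polygon.
\end{proof}

\begin{lemma}\label{realize}
For each depth function $d$ there is a continuous path in the open cell of $G$,
parametrized by $t\geq1$, along which $\lambda(e)=t^{d(e)}$ for all $e\in E$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_k$ be the values of $t^{d}$ on the half-edges at a vertex, in
cyclic order. The largest occurs at least twice and $k\geq3$. So as $D$
increases from $\max w_i$ to $\infty$, the sum $\sum\arcsin(w_i/D)$ decreases
strictly from a value greater than $\pi$ to $0$. It equals $\pi$ for a unique
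$D>\max w_i$, which depends continuously on $t$. Consecutive chords of lengths
$w_1,\ldots,w_k$ then close up in a circle of diameter $D$, each cutting off
less than a semicircle.

Do this at every vertex, and use the Euclidean lengths in these polygons as the
lambda lengths on $\Delta'$. The two angles opposite an added diagonal sum to
$\pi$, and the two angles opposite an arc of $\Delta$ are both acute. By
\eqref{angles} and Theorem~\ref{coords}, we obtain a point of the open cell.
\end{proof}

\section{Short curves}

Fix a point of $C(G)$ and a curve $\gamma$ that is not puncture-parallel, and
write $\ell=\ell(\gamma)$ and $\rho=\rho(\gamma)$. By $(*)$, we have $\rho>0$.
Lift the geodesic $\gamma$ to the axis of a covering translation $T$. The
endpoints of the axis are not parabolic fixed points, so it passes through a
$T$-periodic sequence of tiles, each having vertices on both sides of it. It
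crosses no side twice, so the dual edge-path does not backtrack and is the one
representing $\gamma$. Thus there are $n$ tiles in a period, and $m$ is the
least lambda length of a crossed side.

The other sides of these tiles are dual to the left and right half-edges of
$\gamma$. Those on the right form a chain, whose vertices advance monotonically
along the circle at infinity, and $R$ is the sum of their lambda lengths over
one period. The same holds for $L$ on the left.

\begin{proof}[Proof of Theorem~\ref{estimate}a)]
Take $T(z)=e^\ell z$. For each vertex $p$ of a crossed tile, define $\tau_p$
and $r_p>0$ by
$$|p|=e^{2\tau_p},\qquad D_p=2r_p^2\,|p|.$$
Then \eqref{horo} becomes
\begin{equation}\label{sinh}
r_pr_q\,\lambda(p,q)=
\begin{cases}
\sinh|\tau_p-\tau_q|&\text{for $p,q$ on the same side of the axis,}\\
\cosh(\tau_p-\tau_q)&\text{for $p,q$ on opposite sides.}
\end{cases}
\end{equation}
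The map $T$ adds $\ell/2$ to $\tau$ and preserves $r$, so $r$ takes finitely
many values. Rescale so that the largest is $1$. By \eqref{sinh}, we then have
$m\geq1$. By symmetry, we may suppose that the value $1$ is taken at a vertex
$v_0$ on the right.

We show that $r$ varies slowly along the right chain. Let $v,v'$ be adjacent
vertices of the chain, and put $\delta=|\tau_v-\tau_{v'}|$. Let $u$ be a left
vertex of the crossed tile having $vv'$ as a side. Multiplying the inequality
$\lambda(u,v')\leq\lambda(u,v)+\lambda(v,v')$ of Lemma~\ref{triangle} by
$r_ur_vr_{v'}$ gives
$$r_v\cosh(\tau_u-\tau_{v'})\leq r_{v'}\cosh(\tau_u-\tau_v)+r_u\sinh\delta.$$
Divide by $\cosh(\tau_u-\tau_v)\geq1$. The ratio of the two hyperbolic cosines
is at least $e^{-\delta}$, so $e^{-\delta}r_v\leq r_{v'}+\sinh\delta$, and
hence
$$r_v-r_{v'}\leq(1-e^{-\delta})+\sinh\delta\leq2\sinh\delta.$$

Along the chain from $v_0$ to $Tv_0$, the numbers $\delta$ sum to $\ell/2$, so
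the numbers $\sinh\delta$ sum to at most $\sigma=\sinh(\ell/2)$. Therefore
$r\geq1-2\sigma$ on the whole chain. If $\ell\leq1/4$, then
$\sigma\leq0.51\,\ell$ and $1-2\sigma\geq0.74$, and \eqref{sinh} yields
$$\rho\leq R\leq\frac{\sigma}{(1-2\sigma)^2}\leq\ell.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimate}b)]
By symmetry suppose that $R\leq L$. Put $\epsilon=\sqrt\rho\leq1/2$, and
rescale so that $m=1/\epsilon$ and $R=\epsilon$. For a left vertex $u$ and a
right vertex $v$, let $M(u,v)$ be the point where the geodesic $uv$ meets the
horocycle at $v$.

Suppose that the axis enters a tile through $uv$ and leaves through $u'v'$,
with $v,v'$ on the right. Put
$$x=\lambda(v,v'),\quad y=\lambda(u,v),\quad z=\lambda(u,v'),\quad
y'=\lambda(u',v'),$$
with $x=0$ if $v=v'$. We have $y,y'\geq1/\epsilon$. Lemma~\ref{triangle} gives
$|y-z|\leq x\leq R=\epsilon$, and so $z\geq1/(2\epsilon)\geq1$. We cross the
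tile in two steps, either of which may be trivial.

First go from $M(u,v)$ to $M(u,v')$. Place $u$ at $\infty$ with its horocycle
at height $1$. By \eqref{horo}, the two points have heights $y^{-2}$ and
$z^{-2}$, and their horizontal separation is $x/(yz)$. Move vertically to
height $1/(yz)$, then horizontally, then vertically again. Since $y,z\geq1$,
this path has length
$$x+2|\log y-\log z|\leq x+2|y-z|\leq3\epsilon.$$

Next go from $M(u,v')$ to $M(u',v')$ along the horocycle at $v'$. Place $v'$ at
$\infty$ with its horocycle at height $1$. By \eqref{horo} and
Lemma~\ref{triangle}, this path has length
$$|u-u'|=\frac{\lambda(u,u')}{zy'}\leq\frac1z+\frac1{y'}\leq3\epsilon.$$

After $n$ tiles we have joined a point to its image under $T$ by a path of
length at most $6n\epsilon$. Since $T$ moves every point a distance at least
$\ell$, we get $\ell\leq6n\epsilon$.
\end{proof}

\section{Proof of main result}

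Say that a sequence in $C(G)$ has {\it growth} $d:E\to{\mathbb Z}_{\geq0}$ if
the ratio $\lambda(e)/\lambda(f)$ tends to zero whenever $d(e)<d(f)$, and stays
bounded whenever $d(e)=d(f)$.

\begin{lemma}\label{pinch}
If a sequence in $C(G)$ has growth $d$, then $d$ is a depth function and the
sequence pinches $\partial d$.
\end{lemma}

\begin{proof}
If the largest value of $d$ at some vertex were taken on only one half-edge,
then the lambda length of one side of a tile would eventually exceed the sum of
the others. This contradicts Lemma~\ref{triangle}, so $d$ is a depth function.

Let $\gamma\in\partial d$. By $(*)$, there is a $j$ such that $d\geq j$ on the
edges of $\gamma$ and $d<j$ on all its half-edges on one side. Hence
$\rho(\gamma)\to0$, and $\ell(\gamma)\to0$ by Theorem~\ref{estimate}b).

Now choose $c>0$ so that $\lambda(e)\geq c\lambda(f)$ throughout the sequence
whenever $d(e)\geq d(f)$. Let $\gamma$ be a curve that is neither
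puncture-parallel nor in $\partial d$, and let $f$ be an edge of $\gamma$ on
which $d$ is least. Then $\gamma$ lies in $E^{d(f)}$ but is not one of its
boundary cycles. By $(*)$, it has a half-edge from $E^{d(f)}$ on each side, so
$L,R\geq c\lambda(f)\geq cm$. Thus $\rho(\gamma)\geq c$, and
$\ell(\gamma)\geq\min(c,1/4)$ by Theorem~\ref{estimate}a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that a sequence in $C(G)$ pinches $K$. Pass to a subsequence along
which every ratio $\lambda(e)/\lambda(f)$ converges in $[0,\infty]$. This
subsequence still pinches $K$. It has growth $d$, where $d(f)$ is the number of
edges $e$ with $\lambda(e)/\lambda(f)\to0$. So $K=\partial d$ by
Lemma~\ref{pinch}, and this is the boundary of a screen by Lemma~\ref{depth}.

Conversely, suppose that $K$ is the boundary of a screen. By
Lemma~\ref{depth}, $K=\partial d$ for a depth function $d$. Any sequence with
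$t\to\infty$ on the path of Lemma~\ref{realize} has growth $d$, and so pinches
$K$ by Lemma~\ref{pinch}.
\end{proof}

\section{Closing remarks}

The lower bound $\min(c,1/4)$ in the proof of Lemma~\ref{pinch} does not depend
on the curve. It holds at once for all primitive closed geodesics outside
$\partial d$, whether simple or not.

Theorem~\ref{estimate} also gives information at a single point of the cell. If
$\ell(\gamma)\leq1/4$, then $\rho(\gamma)<1$, so on one side every half-edge of
$\gamma$ has smaller lambda length than every edge of $\gamma$. By $(*)$,
$\gamma$ is a boundary cycle of the set of edges it traverses. It therefore
uses each edge at most twice, and
$$\rho(\gamma)\leq\ell(\gamma)\leq12\,|E|\,\sqrt{\rho(\gamma)}.$$
The threshold $1/4$ is independent of the surface and of the cell.

\end{document}
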